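# Behavioural pseudometrics for strong Markov processes: logics, optimal couplings and bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Clerc and Panangaden proved that their trajectory pseudometric is both a least fixpoint and a logical distance, for Feller diffusions with a continuous observable and a discount factor below 1. We prove this for every Borel strong Markov process with càdlàg paths on a Polish space, with or without discounting, and for two classes of possibly discontinuous observables. We give exact formulas for both of their pseudometrics as minima over co-adapted couplings. For observables that are right-continuous along paths, both pseudometrics vanish exactly on bisimilar states, although they can induce different topologies. For finite chains the trajectory pseudometric is computable in polynomial time.

## 1. Known results and what is new

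Consider a continuous-time Markov process with an observable $obs:E\to[0,1]$ and a discount factor $c$. Chen, Clerc and Panangaden define a pseudometric $\bar\delta$ from the transition kernels and a pseudometric $\bar d$ from the path laws $\mathbb P^x$. To my knowledge, the best previous results are the following.

* For honest Feller–Dynkin processes, continuous $obs$ and $c<1$, the pseudometric $\bar\delta$ is a least fixpoint and equals a logical distance [2].
* If moreover the paths are continuous and $x\mapsto\mathbb P^x$ is weakly continuous, the same holds for $\bar d$, and $\bar\delta\le\bar d$ ([1]; an earlier version is [3]).

The extension to Lévy processes and to non-honest processes is asked for in [3, §7]. The paper [1] leaves open the relation between distance zero and bisimulation, the question of when the two pseudometrics are equal or equivalent, and computability. Its motivating example, Brownian motion with $obs=\mathbf 1_{\{0\}}$, lies outside its framework.

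This paper proves the following.

1. The main theorem of [1] holds without the Feller property, path continuity, weak continuity, local compactness or discounting. It also holds for many discontinuous observables, including $\mathbf 1_{\{0\}}$ for Brownian motion. It fails without the strong Markov property, and it fails for arbitrary Borel observables.
2. Both pseudometrics are attained minima over co-adapted couplings. The cost is an $L^\infty$ norm for $\bar d$ and an optimal stopping value for $\bar\delta$.
3. The zero set of $\bar d$ is bisimilarity. For observables that are right-continuous along paths, $\bar\delta$ has the same zero set, and $\bar d$ has a fixpoint description and a logic that do not involve trajectories.
4. For finite chains, $\bar d$ is independent of $c$ and computable in polynomial time.

**Related work.** In discrete time, logical characterisations go back to [5, 6] and have been extended to analytic spaces [7]. Discrete-time coupling representations appear in [8, 9]. Continuous-time equivalences and their logics are treated coalgebraically in [10]. The idea of concatenating short-time couplings and passing to a limit is taken from the study of Brownian motion on manifolds [11].

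## 2. Setting and statements

### Processes

Let $E$ be a Polish space. Let $\Omega$ be either the space of càdlàg paths or the space of continuous paths $[0,\infty)\to E$, with its usual Polish topology. Write $X_t(\omega)=\omega_t$ and $(\theta_t\omega)_s=\omega_{t+s}$.

Throughout, $(\mathbb P^x)_{x\in E}$ is a Borel probability kernel from $E$ to $\Omega$ with $\mathbb P^x(X_0=x)=1$. We assume the **strong Markov property**: for every $x$, every bounded Borel $g$, and every finite stopping time $T$ of the usual $\mathbb P^x$-augmentation $(\mathcal A^x_t)$ of the natural filtration,
$$\mathbb E^x[g\circ\theta_T\mid\mathcal A^x_T]=\mathbb E^{X_T}g .$$
This includes all Lévy processes and all Feller–Dynkin processes, with a cemetery state added in the non-honest case [12, Ch. III]. Let $P_t(x)$ be the law of $X_t$ under $\mathbb P^x$.

Fix $0<c\le1$ and a Borel function $obs:E\to[0,1]$. Put $d_0(x,y)=|obs(x)-obs(y)|$.

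### Functionals

Let $\Gamma(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. We write $\int^*$ for the upper integral. "Almost surely" means outside a Borel null set, so $L^\infty$ norms make sense for arbitrary bounded functions. For any $m:E^2\to[0,1]$, define
$$
\begin{aligned}
U(m)(\omega,\omega')&=\sup_{t\ge0}c^t\,m(\omega_t,\omega'_t),\\
\mathcal Gm(x,y)&=\inf_{\gamma\in\Gamma(\mathbb P^x,\mathbb P^y)}\int^*U(m)\,d\gamma,\\
\mathcal Fm(x,y)&=\sup_{t\ge0}\ c^t\inf_{\pi\in\Gamma(P_t(x),P_t(y))}\int^*m\,d\pi,\\
\mathcal F_\infty m(x,y)&=\sup_{t\ge0}\ c^t\inf_{\pi\in\Gamma(P_t(x),P_t(y))}\|m\|_{L^\infty(\pi)} .
\end{aligned}
$$
The functionals $\mathcal G$ and $\mathcal F$ extend those of [1]. All three functionals are monotone and send $m$ to a function that is at least $m$. As in [1], put
$$d_n=\mathcal G^nd_0,\qquad \bar d=\sup_n d_n,\qquad\bar\delta=\sup_n\mathcal F^nd_0 .$$
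By monotonicity, every fixpoint of $\mathcal G$ above $d_0$ dominates $\bar d$. Likewise, every fixpoint of $\mathcal F$ above $d_0$ dominates $\bar\delta$.

### Logics

Below, $q\in[0,1]$, $t\ge0$ and $p\in(0,1)$ are rational. Write $a\ominus q=\max(a-q,0)$ and $a\oplus q=\min(a+q,1)$. The logic of [1] has state formulas $f\in\mathcal L_\sigma$ and path formulas $g\in\mathcal L_\tau$:
$$f::=q\mid obs\mid 1-f\mid{\textstyle\int} g,\qquad g::=f\circ ev_t\mid\min(g,g')\mid\max(g,g')\mid g\ominus q\mid g\oplus q .$$
Here $(\int g)(x)=\mathbb E^xg$ and $(f\circ ev_t)(\omega)=c^tf(\omega_t)$. The logic $\Lambda$ of [2] is
$$f::=q\mid obs\mid1-f\mid\min(f,f')\mid f\ominus q\mid\langle t\rangle f,\qquad \langle t\rangle f(x)=c^t\,\mathbb E^xf(X_t).$$
The operations $\max$ and $\oplus\, q$ are definable in $\Lambda$.

Let $\mathsf q_p(f;\mu)=\min\{a:\mu(f\le a)\ge p\}$ be the $p$-quantile. Define a new logic $\Lambda_\infty$ by replacing $\langle t\rangle$ in $\Lambda$ with the modalities
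$$\langle t\rangle_pf(x)=c^t\,\mathsf q_p(f;P_t(x)).$$
All these logics are countable and their formulas are Borel functions. Let $\ell$, $\lambda$ and $\lambda_\infty$ be the pseudometrics $\sup_f|f(x)-f(y)|$, with $f$ ranging over $\mathcal L_\sigma$, $\Lambda$ and $\Lambda_\infty$ respectively.

### Observables

A bounded Borel function $f$ on $E$ is **regular** if $t\mapsto f(X_t)$ is right-continuous $\mathbb P^x$-a.s. for every $x$. A bounded Borel function $g$ on $\Omega$ is regular if the same holds for $t\mapsto g\circ\theta_t$. Every continuous observable is regular.

The observable is **tame** if there are Borel functions $g_k:\Omega\to[0,1]$, $k\in\mathbb N$, such that
$$U(d_0)(\omega,\omega')=\sup_k|g_k(\omega)-g_k(\omega')|\quad\text{for all }\omega,\omega'. \tag{1}$$

*When $\Omega$ is the space of continuous paths, every semicontinuous observable is tame.* To see this, note that $obs$ and $1-obs$ give the same $d_0$, so we may assume $obs$ is upper semicontinuous. For compact intervals $I\subset[0,\infty)$ with rational endpoints, let $g_I(\omega)=\max_{t\in I}c^tobs(\omega_t)$. These functions are upper semicontinuous and satisfy $|g_I(\omega)-g_I(\omega')|\le U(d_0)(\omega,\omega')$. As $I\ni t$ shrinks to $t$, we have $g_I(\omega)\to c^tobs(\omega_t)$. This gives (1).

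If $obs$ is regular, the logic of [1] is used unchanged. If $obs$ is tame but not regular, we add as atomic path formulas the functions $b$ and $1-b$, where
$$b=\frac1{t_2-t_1}\int_{t_1}^{t_2}c^s\,g_k\circ\theta_s\,ds\qquad(k\in\mathbb N,\ \ 0\le t_1<t_2\text{ rational}). \tag{2}$$
Some addition is necessary, since rational times do not detect the visits of Brownian motion to $0$.

### Couplings and bisimulation

On $\Omega^2$, write $X,Y$ for the two paths and $\mathcal J_t=\sigma(X_s,Y_s:s\le t)$. A coupling $\gamma\in\Gamma(\mathbb P^x,\mathbb P^y)$ is **co-adapted** if, for all $t\geq 0$ and all bounded Borel $g$,
$$E_\gamma[g(\theta_tX)\mid\mathcal J_t]=\mathbb E^{X_t}g,\qquad E_\gamma[g(\theta_tY)\mid\mathcal J_t]=\mathbb E^{Y_t}g .$$
Let $\mathrm{Co}(x,y)$ be the set of these couplings, and put
$$Z_t=c^t\,|obs(X_t)-obs(Y_t)| .$$

We use the definition of bisimulation from [4], with real-valued $obs$. Let $R$ be an equivalence relation on $E$ such that $xRy$ implies $obs(x)=obs(y)$. A set $B\subset\Omega$ is *$R$-closed* if $\omega\in B$ and $\omega_tR\,\omega'_t$ for all $t$ imply $\omega'\in B$.

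* $R$ is a **bisimulation** if $xRy$ implies $\mathbb P^x(B)=\mathbb P^y(B)$ for all Borel $R$-closed sets $B$.
* $R$ is a **kernel bisimulation** if $xRy$ implies that, for every $t$, the measures $P_t(x)$ and $P_t(y)$ agree on all Borel unions of $R$-classes.

Two states are **bisimilar** if some bisimulation relates them.

### Results

**Theorem 1.** *Let $obs$ be regular or tame, and let $0<c\le1$.*

*(a) $\bar d$ is the least fixpoint of $\mathcal G$ above $d_0$, and $\bar d=\ell$.*

*(b) For all $x,y$,*
$$\bar d(x,y)=\min_{\gamma\in\mathrm{Co}(x,y)}\Big\|\sup_{t\ge0}Z_t\Big\|_{L^\infty(\gamma)} .$$

*(c) $\bar d(x,y)=0$ if and only if $x$ and $y$ are bisimilar.*

**Theorem 2.** *Let $obs$ be regular, and let $0<c\le1$.*

*(a) $\bar d$ is the least fixpoint of $\mathcal F_\infty$ above $d_0$, and $\bar d=\lambda_\infty$.*

*(b) $\bar\delta$ is the least fixpoint of $\mathcal F$ above $d_0$. With $\tau$ ranging over finite $(\mathcal J_t)$-stopping times,*
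$$\bar\delta(x,y)=\lambda(x,y)=\min_{\gamma\in\mathrm{Co}(x,y)}\ \sup_\tau E_\gamma Z_\tau .$$

*(c) The following are equivalent: $\bar\delta(x,y)=0$; $\bar d(x,y)=0$; $x$ and $y$ are bisimilar; some kernel bisimulation relates $x$ and $y$.*

*(d) $\bar\delta\le\bar d$, and $\bar\delta=\bar d$ if and only if $\mathcal F_\infty\bar\delta=\bar\delta$. If $E$ is compact and $\bar d$ is continuous, then $\bar\delta$ and $\bar d$ are uniformly equivalent.*

Theorem 3, on finite chains, is stated and proved in Section 6.

## 3. Tools

Let $\mu,\nu$ be probability measures on a Polish space $S$. By Prokhorov's theorem, $\Gamma(\mu,\nu)$ is compact and metrisable in the weak topology.

Call a function on $S^2$ **elementary** if it has the form $k(\phi(s),\phi(s'))$, where $\phi:S\to[0,1]^n$ is Borel and $k$ is continuous. Products $F(s)G(s')$ of bounded Borel functions are elementary. The following standard fact replaces the continuity assumptions of [1].

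**Lemma 1.** *The integral of an elementary function is continuous on $\Gamma(\mu,\nu)$. The integral of a bounded increasing limit of elementary functions is lower semicontinuous.*

*Proof.* By the theorems of Lusin and Tietze, some continuous $\phi':S\to[0,1]^n$ equals $\phi$ outside a set of $(\mu+\nu)$-measure at most $\varepsilon$. Replacing $\phi$ by $\phi'$ changes the integral by at most $2\varepsilon\sup|k|$, for every coupling. So the integral is a uniform limit of continuous functions of the coupling. The second claim follows by monotone convergence. ∎

**Lemma 2 (duality).** *Let $\mathcal K$ be a nonempty countable set of Borel functions $S\to[0,1]$, closed under $\min$, $\max$, $\ominus\, q$ and $\oplus\, q$. Put $\rho(s,s')=\sup_{g\in\mathcal K}(g(s)-g(s'))$.*

*(i) Some $\gamma\in\Gamma(\mu,\nu)$ satisfies $\int\rho\,d\gamma\le w:=\sup_{g\in\mathcal K}\big(\int g\,d\mu-\int g\,d\nu\big)$.*

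*(ii) Let $r\ge0$, and suppose $\mathsf q_p(g;\mu)\le\mathsf q_p(g;\nu)+r$ for all $g\in\mathcal K$ and all rational $p\in(0,1)$. Then $\rho\le r$ a.s. under some $\gamma\in\Gamma(\mu,\nu)$.*

*Proof.* Enumerate $\mathcal K=\{g_1,g_2,\dots\}$, fix $n$, and let $\phi=(g_1,\dots,g_n)$. Let $\mu',\nu'$ be the images of $\mu,\nu$ under $\phi$. On $[0,1]^n$ put $e(u,v)=\max_i(u_i-v_i)^+$. This function vanishes on the diagonal and satisfies the triangle inequality. Since $0=g_1\ominus1\in\mathcal K$, the elementary functions $\rho_n(s,s')=e(\phi(s),\phi(s'))$ increase to $\rho$.

*Claim.* If $\psi:[0,1]^n\to[0,1]$ satisfies $\psi(u)-\psi(v)\le e(u,v)$ for all $u,v$, then $\psi\circ\phi$ is a uniform limit of members of $\mathcal K$.

To prove this, take a finite $\varepsilon$-net $V$ of rational points of $[0,1]^n$ in the sup norm. For $v\in V$, choose a rational $q_v\in[0,1]$ within $\varepsilon$ of $\psi(v)$. The function $u\mapsto\min_{v\in V}(e(u,v)\oplus q_v)$ lies between $\psi-\varepsilon$ and $\psi+3\varepsilon$. Its composition with $\phi$ is
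$$\min_{v\in V}\Big(\max_{i\le n}(g_i\ominus v_i)\oplus q_v\Big)\in\mathcal K .$$
This proves the claim.

Every $\pi\in\Gamma(\mu',\nu')$ is the image of a coupling of $\mu$ and $\nu$. One such coupling is $\int\mu_u\otimes\nu_v\,\pi(du,dv)$, where $\mu_u,\nu_v$ are the disintegrations along $\phi$.

(i) Kantorovich duality [13, Thm 5.10] states that
$$\min_{\pi\in\Gamma(\mu',\nu')}\int e\,d\pi=\sup\Big\{\int\alpha\,d\mu'-\int\beta\,d\nu'\Big\},$$
where $\alpha,\beta$ range over continuous functions with $\alpha(u)-\beta(v)\le e(u,v)$. Given such a pair, let $\psi(u)=\min_v(\beta(v)+e(u,v))$. Then $\alpha\le\psi\le\beta$ and $\psi(u)-\psi(v)\le e(u,v)$. The claim applies to $\psi-\min\psi$, so the supremum is at most $w$.

Hence the sets $\{\gamma:\int\rho_n\,d\gamma\le w\}$ are nonempty. They decrease with $n$ and are compact by Lemma 1. Any $\gamma$ in their intersection works.

(ii) Strassen's theorem [14, Thm 11] states that $\mu'$ and $\nu'$ have a coupling carried by the closed set $\{e\le r\}$ provided $\mu'(A)\le\nu'(A^r)$ for every closed $A$. Here $A^r=\{v:e(u,v)\le r\text{ for some }u\in A\}$.

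Let $A$ be closed with $\mu'(A)>0$, and put $\psi(v)=1-\min_{u\in A}e(u,v)$. The claim applies to $\psi$. Quantiles are continuous under uniform convergence, so $\mathsf q_p(\psi;\mu')\le\mathsf q_p(\psi;\nu')+r$.

For rational $p\in(1-\mu'(A),1)$ the left side equals $1$, because $\psi=1$ on $A$. Hence $\nu'(\psi<1-r)\le p$. Since $\{\psi\ge1-r\}=A^r$, letting $p\downarrow1-\mu'(A)$ gives $\nu'(A^r)\ge\mu'(A)$.

So the decreasing compact sets $\{\gamma:\int(\rho_n-r)^+d\gamma=0\}$ are nonempty. Any $\gamma$ in their intersection works. ∎

The next lemma is a standard fact about strong Markov processes. It is the only place where the Markov property is used at random times.

**Lemma 3.** *If $g$ is a regular function on $\Omega$, then $f(x)=\mathbb E^xg$ is regular.*

*Proof.* Fix $x$. The process $f(X_t)$ is optional, because $f$ is Borel and $X$ is càdlàg and adapted. By the strong Markov property, it is the optional projection of the bounded measurable process $g\circ\theta_t$ under $\mathbb P^x$. The optional projection of a bounded right-continuous measurable process is a.s. right-continuous [15, VI.47]. ∎

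**Lemma 4 (selection).** *Let $C$ be a bounded Borel function on $E^2\times\Omega^2$ such that each $C(u,v,\cdot)$ is an increasing limit of elementary functions. Suppose that for all $u,v$, some $Q\in\Gamma(\mathbb P^u,\mathbb P^v)$ satisfies $\int C(u,v,\cdot)\,dQ\le0$. Then such couplings $Q^{u,v}$ can be chosen to form a Borel kernel.*

*Proof.* The set of all such triples $(u,v,Q)$ is Borel in $E^2\times\mathrm{Prob}(\Omega^2)$. Its sections over $E^2$ are nonempty, and they are compact by Lemma 1. A Borel set with nonempty compact sections in a Polish space has a Borel selector [16, Thm 18.18]. ∎

We now build co-adapted couplings. For each $n$, let $Q_n^{u,v}\in\Gamma(\mathbb P^u,\mathbb P^v)$ be a Borel kernel, and put $h=2^{-n}$. Fix $x,y$. Draw a pair of paths $(\xi_0,\eta_0)$ from $Q_n^{x,y}$. Given the earlier pairs, draw $(\xi_{k+1},\eta_{k+1})$ from $Q_n^{\xi_k(h),\eta_k(h)}$. Put
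$$(X_{kh+s},Y_{kh+s})=(\xi_k(s),\eta_k(s)),\qquad0\le s<h .$$
The pieces match at their endpoints a.s., so this defines a law $\gamma_n$ on $\Omega^2$. We call it the **concatenation** of $Q_n$.

**Lemma 5.** *Each $\gamma_n$ lies in $\Gamma(\mathbb P^x,\mathbb P^y)$. The sequence $(\gamma_n)$ has weak limit points, and each of them lies in $\mathrm{Co}(x,y)$.*

*Proof.* Let $\mathcal H_k=\sigma((\xi_j,\eta_j):j<k)$. Given $\mathcal H_k$, the piece of $X$ on $[kh,(k+1)h]$ has the law of the initial piece under $\mathbb P^{X_{kh}}$. By the Markov property, successive pieces under every $\mathbb P^u$ follow this same transition rule. So the conditional law of $\theta_{kh}X$ given $\mathcal H_k$ is $\mathbb P^{X_{kh}}$, and likewise for $Y$. The case $k=0$ gives the marginals, and compactness gives limit points.

Let $t$ be dyadic. Let $F,G$ be bounded functions on $\Omega$, measurable with respect to the coordinates up to time $t$, and let $g$ be bounded and Borel. For large $n$ we have shown that
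$$E_{\gamma_n}\Big[F(X)\big(g(\theta_tX)-\mathbb E^{X_t}g\big)\,G(Y)\Big]=0. \tag{3}$$
The integrand is elementary. By Lemma 1, (3) also holds under any limit point $\gamma$.

Now let $t$ be arbitrary, and let $g$ be a finite product of bounded continuous functions of coordinates. Such a $g$ is regular. Apply (3) under $\gamma$ at dyadic times $t_j\downarrow t$, and pass to the limit using Lemma 3. The monotone class theorem extends the resulting identity to all bounded Borel $g$ and to all bounded $\mathcal J_t$-measurable test functions. The argument for $Y$ is the same. ∎

## 4. Proof of Theorem 1

If $obs$ is regular, let $\mathcal B$ consist of the formulas $obs\circ ev_t$ and $(1-obs)\circ ev_t$ for rational $t$. Otherwise let $\mathcal B$ consist of the atoms $b$ and $1-b$ from (2).

**Lemma 6.** *Every $b\in\mathcal B$ is regular, and*
$$|b(\omega)-b(\omega')|\le U(d_0)(\omega,\omega')\quad\text{for all }\omega,\omega'. \tag{4}$$
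*Under every coupling of $\mathbb P^x$ and $\mathbb P^y$,*
$$\sup_{t>0}Z_t\le\sup_{b\in\mathcal B}\big(b(X)-b(Y)\big)\quad\text{a.s.} \tag{5}$$

*Proof.* For regular $obs$ this is immediate from right-continuity.

In the tame case, take $b$ as in (2). Then
$$b\circ\theta_t=\frac{c^{-t}}{t_2-t_1}\int_{t_1+t}^{t_2+t}c^s\,g_k\circ\theta_s\,ds$$
is continuous in $t$, so $b$ is regular. By (1), for all $s\ge0$,
$$\sup_k c^s|g_k(\theta_s\omega)-g_k(\theta_s\omega')|=\sup_{t\ge s}c^td_0(\omega_t,\omega'_t). \tag{6}$$
This gives (4).

Suppose $b(\omega)-b(\omega')\le r$ for all $b\in\mathcal B$. Since $\mathcal B$ is closed under $b\mapsto 1-b$, the same bound holds for the absolute values. By Lebesgue's differentiation theorem, the left side of (6) is at most $r$ for almost every $s$. Letting $s\downarrow0$ through such values gives (5). ∎

The connectives $1-(\cdot)$, $\min$, $\max$, $\ominus\, q$ and $\oplus\, q$ are non-expansive for the sup norm. In inductions on formulas we therefore usually check only atoms and modalities.

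### Part (a)

*Step 1: the logic is bounded by $\bar d$.* By induction, for every state formula $f$ and every path formula $g$ there is an $n$ such that
$$|f(x)-f(y)|\le d_n(x,y),\qquad|g(\omega)-g(\omega')|\le U(d_n)(\omega,\omega') \tag{7}$$
everywhere. The cases $obs$ and $f\circ ev_t$ follow from the definitions, and the added atoms are covered by (4). For $\int g$, integrating the second inequality against an arbitrary coupling gives $|\mathbb E^xg-\mathbb E^yg|\le d_{n+1}(x,y)$. Thus $\ell\le\bar d$.

*Step 2: a regular fragment.* Let $\mathcal L^+_\sigma$ and $\mathcal L^+_\tau$ be generated by the same grammar, with the clause $obs$ removed and with the members of $\mathcal B$ as atomic path formulas. By Lemmas 3 and 6, all these formulas are regular. Define
$$\ell^+(x,y)=\sup_{f\in\mathcal L_\sigma^+}|f(x)-f(y)|,\qquad\rho(\omega,\omega')=\sup_{g\in\mathcal L^+_\tau}\big(g(\omega)-g(\omega')\big),\qquad m=\max(d_0,\ell^+).$$
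By (7), $m\le\ell\le\bar d$ and $\rho\le U(\bar d)$.

For $f\in\mathcal L^+_\sigma$ and rational $t$, the formulas $f\circ ev_t$ and $(1-f)\circ ev_t$ give $c^t|f(X_t)-f(Y_t)|\le\rho$. There are countably many $f$, and each is regular. So under any coupling of $\mathbb P^x$ and $\mathbb P^y$, this inequality holds a.s. for all $f$ and all real $t$ at once. Together with (5), this shows that under every such coupling,
$$\ell^+(x,y)\le\rho\quad\text{and}\quad U(m)\le\max\big(d_0(x,y),\rho\big)\quad\text{a.s.} \tag{8}$$

*Step 3: an average bound becomes an almost sure bound.* Apply Lemma 2(i) to $\mathcal K=\mathcal L_\tau^+$. Since $\int g\in\mathcal L^+_\sigma$ for each $g\in\mathcal K$, there is $Q\in\Gamma(\mathbb P^x,\mathbb P^y)$ with
$$\int\rho\,dQ\le\ell^+(x,y). \tag{9}$$
For any such $Q$, the first inequality in (8) forces $\rho=\ell^+(x,y)$ a.s. The second then gives
$$U(m)\le m(x,y)\quad Q\text{-a.s.} \tag{10}$$
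Hence $\mathcal Gm=m$. Since $m\ge d_0$, we get $\bar d\le m$. Therefore $m=\ell=\bar d$, and this is the least fixpoint above $d_0$.

### Part (b)

*Every co-adapted coupling costs at least $\bar d(x,y)$.* Let $\gamma\in\mathrm{Co}(x,y)$, and suppose $\sup_tZ_t\le r$ a.s. We show by induction that, for all formulas and every $t\ge0$,
$$c^t|f(X_t)-f(Y_t)|\le r\quad\text{and}\quad c^t|g(\theta_tX)-g(\theta_tY)|\le r\quad\text{a.s.}$$
For $obs$ this is the hypothesis. For the added atoms it follows from (4). For $f\circ ev_s$ it is the induction hypothesis at time $t+s$. For $f=\int g$, co-adaptedness gives
$$f(X_t)-f(Y_t)=E_\gamma[g(\theta_tX)-g(\theta_tY)\mid\mathcal J_t],$$
and conditional expectation preserves the bound. Taking $t=0$ yields $\bar d(x,y)=\ell(x,y)\le r$.

*Some co-adapted coupling costs at most $\bar d(x,y)$.* By Lemma 4 with $C(u,v,\cdot)=\rho-\ell^+(u,v)$, there is a Borel kernel $Q^{u,v}$ of couplings satisfying (9). Consider the set
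$$N=\{(\omega,\omega'):c^t\bar d(\omega_t,\omega'_t)>\bar d(\omega_0,\omega'_0)\text{ for some }t\}.$$
Since $\bar d=\ell$ is Borel, $N$ is analytic and hence universally measurable. By (10) it is null for every $Q^{u,v}$, and so it is null for every mixture of these measures.

Concatenate with $Q_n=Q$ for all $n$. Almost surely no pair $(\xi_k,\eta_k)$ lies in $N$. Induction over the pieces gives
$$\rho\le U(\bar d)\le\bar d(x,y)\quad\gamma_n\text{-a.s.}$$
Let $\gamma$ be a limit point of $(\gamma_n)$. It is co-adapted by Lemma 5. Lemma 1 applied to $(\rho-\bar d(x,y))^+$ shows that $\rho\le\bar d(x,y)$ $\gamma$-a.s. Then (8) gives
$$\sup_tZ_t\le U(\bar d)\le\bar d(x,y)\quad\gamma\text{-a.s.}$$

### Part (c)

The relation $R=\{\bar d=0\}$ is an equivalence relation, because $\bar d=\ell$, and it preserves $obs$. If $xRy$, then (10) gives a coupling under which a.s. $X_tR\,Y_t$ for all $t$. So $\mathbf 1_B(X)=\mathbf 1_B(Y)$ a.s. for every Borel $R$-closed $B$. Thus $R$ is a bisimulation.

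Conversely, let $R$ be any bisimulation. By induction, every state formula is constant on $R$-classes, and the sets $\{g>a\}$ are $R$-closed for every path formula $g$. For the added atoms this follows from (4). For $\int g$, the definition of bisimulation shows that $g$ has the same law under $\mathbb P^x$ and $\mathbb P^y$ whenever $xRy$. Hence $xRy$ implies $\bar d(x,y)=\ell(x,y)=0$. ∎

## 5. Proof of Theorem 2

### Part (a)

Taking time-$t$ marginals in (10) shows that $\mathcal F_\infty\bar d=\bar d$.

Let $m\ge d_0$ be any fixpoint of $\mathcal F_\infty$. If two real random variables differ by at most $r$ a.s., so do their $p$-quantiles. By induction, $|f(x)-f(y)|\le m(x,y)$ for all $f\in\Lambda_\infty$. Thus $\lambda_\infty\le m$, and in particular $\lambda_\infty\le\bar d$. It remains to prove $\bar d\le\lambda_\infty$.

Let $h=2^{-n}$. Apply Lemma 2(ii) to $\mathbb P^u$ and $\mathbb P^v$, with $\mathcal K=\{f(X_h):f\in\Lambda_\infty\}$ and $r=c^{-h}\lambda_\infty(u,v)$. Its hypothesis holds because $\langle h\rangle_pf\in\Lambda_\infty$. Then apply Lemma 4 with $C=(c^h\lambda_\infty(X_h,Y_h)-\lambda_\infty(u,v))^+$. We obtain Borel kernels with
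$$c^h\lambda_\infty(X_h,Y_h)\le\lambda_\infty(u,v)\quad Q_n^{u,v}\text{-a.s.}$$
Under the concatenation $\gamma_n$, for every $t\in h\mathbb N$,
$$Z_t\le c^t\lambda_\infty(X_t,Y_t)\le\lambda_\infty(x,y)\quad\text{a.s.}$$
By Lemmas 1 and 5, a limit point $\gamma$ is co-adapted and satisfies $Z_t\le\lambda_\infty(x,y)$ a.s. for all dyadic $t$. Since $obs$ is regular, $Z$ is a.s. right-continuous, so $\sup_tZ_t\le\lambda_\infty(x,y)$ a.s. Theorem 1(b) now gives $\bar d\le\lambda_\infty$.

### Part (b)

*Fixpoint and logic.* As in Step 1 above, each $f\in\Lambda$ satisfies $|f(x)-f(y)|\le\mathcal F^nd_0(x,y)$ for some $n$. So $\lambda\le\bar\delta$.

By Lemma 3, every $f\in\Lambda$ is regular, so $t\mapsto\mathbb E^xf(X_t)$ is right-continuous. The inequality
$$c^t\big(\mathbb E^xf(X_t)-\mathbb E^yf(X_t)\big)\le\lambda(x,y)$$
therefore extends from rational to real $t$. By Lemma 2(i) with $\mathcal K=\{f(X_t):f\in\Lambda\}$, for each $t$ there is $Q\in\Gamma(\mathbb P^x,\mathbb P^y)$ with
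$$c^tE_Q\,\lambda(X_t,Y_t)\le\lambda(x,y). \tag{11}$$
Hence $\mathcal F\lambda=\lambda\ge d_0$. It follows that $\bar\delta=\lambda$ is the least fixpoint above $d_0$.

*Every co-adapted coupling costs at least $\lambda(x,y)$.* Let $\gamma\in\mathrm{Co}(x,y)$. We show that for every $f\in\Lambda$ and $t\ge0$ there is a stopping time $\tau\ge t$, taking finitely many values, such that
$$c^t|f(X_t)-f(Y_t)|\le E_\gamma[Z_\tau\mid\mathcal J_t]\quad\text{a.s.}$$

* For constants and for $obs$, take $\tau=t$.
* For $1-f$ and $f\ominus q$, keep the stopping time of $f$.
* For $\min(f_1,f_2)$, use the stopping time of $f_1$ on the event $\{|f_1(X_t)-f_1(Y_t)|\ge|f_2(X_t)-f_2(Y_t)|\}\in\mathcal J_t$. Use that of $f_2$ on the complement.
* For $\langle s\rangle f$, use the stopping time of $f$ at time $t+s$. This works because, by co-adaptedness,
$$c^t\big(\langle s\rangle f(X_t)-\langle s\rangle f(Y_t)\big)=E_\gamma\big[c^{t+s}(f(X_{t+s})-f(Y_{t+s}))\mid\mathcal J_t\big].$$

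Taking $t=0$ gives $\lambda(x,y)\le\sup_\tau E_\gamma Z_\tau$.

*Some co-adapted coupling costs at most $\lambda(x,y)$.* By Lemma 4, choose Borel kernels $Q_n$ satisfying (11) with $t=h=2^{-n}$. Under the concatenation $\gamma_n$, the process $M_t=c^t\lambda(X_t,Y_t)$, $t\in h\mathbb N$, is a $(\mathcal J_t)$-supermartingale that dominates $Z_t$. Let $\gamma\in\mathrm{Co}(x,y)$ be a limit point of $(\gamma_n)$.

Fix dyadic times $t_1<\dots<t_L$. For $\mathcal J_{t_j}$-measurable functions $a_j$ with values in $[0,1]$, put
$$V_l=\sum_{j=l}^LZ_{t_j}\,a_j\prod_{l\le i<j}(1-a_i),\qquad V_{L+1}=0 .$$
Then $V_l=a_lZ_{t_l}+(1-a_l)V_{l+1}$. For large $n$, backward induction gives $E_{\gamma_n}[V_l\mid\mathcal J_{t_l}]\le M_{t_l}$. Hence $E_{\gamma_n}V_1\le\lambda(x,y)$.

Fix a Borel injection $\iota:E\to[0,1]$; it generates the Borel $\sigma$-algebra of $E$. Suppose each $a_j$ is a continuous function of finitely many variables $\iota(X_s),\iota(Y_s)$ with $s\le t_j$. Then $V_1$ is elementary, and Lemma 1 gives $E_\gamma V_1\le\lambda(x,y)$. Such $a_j$ are $L^1(\gamma)$-dense among all $[0,1]$-valued $\mathcal J_{t_j}$-measurable functions, so the bound holds for all choices of the $a_j$.

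Taking $a_j=\mathbf 1_{\{\tau=t_j\}}$ gives $E_\gamma Z_\tau\le\lambda(x,y)$ whenever $\tau$ takes finitely many dyadic values. For a general finite $\tau$, apply this to $\min(k,2^{-k}\lceil2^k\tau\rceil)$ and let $k\to\infty$, using right-continuity of $Z$.

### Parts (c) and (d)

Suppose $\bar\delta(x,y)=0$. An optimal coupling in (b) has $Z_t=0$ a.s. for each $t$. By right-continuity, $\sup_tZ_t=0$ a.s. So $\bar d(x,y)=0$ by Theorem 1(b), which is equivalent to bisimilarity by Theorem 1(c).

Every bisimulation is a kernel bisimulation. By induction, every formula of $\Lambda$ is constant on the classes of any kernel bisimulation. So $\bar\delta=\lambda$ vanishes on any kernel bisimulation. This proves (c).

Since $\mathcal F\le\mathcal F_\infty$, the function $\bar d$ is a fixpoint of $\mathcal F$, and so $\bar\delta\le\bar d$. The equality criterion then follows from (a).

Finally, let $E$ be compact and $\bar d$ continuous. The smaller pseudometric $\bar\delta$ is then continuous too. By (c) it is positive on the compact set $\{\bar d\ge\varepsilon\}$, so it is bounded away from $0$ there. This gives uniform equivalence. ∎

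## 6. Finite chains

Let $E$ be finite, and let $A$ be the rate matrix of the chain. Choose $\kappa>0$ with $\kappa\ge2\max_u|A(u,u)|$, and put $K=I+A/\kappa$. Call $R\subset E^2$ **stable** if, for every $(u,v)\in R$, the distributions $K(u,\cdot)$ and $K(v,\cdot)$ have a coupling carried by $R$. The relation $E^2$ is stable.

**Theorem 3.** *For every $0<c\le1$,*
$$\bar d(x,y)=\min\Big\{\max_{(u,v)\in R}d_0(u,v):\ R\text{ stable},\ (x,y)\in R\Big\}.$$
*In particular, $\bar d$ does not depend on $c$. For rational $A$ and $obs$, it is computable exactly in polynomial time.*

*Proof.* Call the right side $m(x,y)$; clearly $m\ge d_0$. Let $R$ attain the minimum for $(x,y)$, so that $m\le m(x,y)$ on $R$. Couplings witnessing stability form a stochastic matrix $\hat K$ on $R$. The measure
$$\sum_{j\ge0}e^{-\kappa t}\frac{(\kappa t)^j}{j!}\,\hat K^j((x,y),\cdot)$$
couples $P_t(x)$ and $P_t(y)$ and is carried by $R$. Hence $\mathcal F_\infty m=m$, and $\bar d\le m$ by Theorem 2(a).

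For the converse, put $r=\bar d(x,y)$. It suffices to show that $R=\{\bar d\le r\}$ is stable. Since $\bar d$ takes finitely many values, $R=\{\bar d\le c^{-t}r\}$ for small $t>0$. Let $(u,v)\in R$. For such $t$, (10) gives a coupling $\pi_t$ of $P_t(u)$ and $P_t(v)$ carried by $R$.

The chain leaves any given state by time $t$ with probability at most $\kappa t/2$. So $\pi_t(\{(u,v)\})\ge1-\kappa t$. Writing $D$ for the point mass at $(u,v)$, it follows that
$$D+\frac{\pi_t-D}{\kappa t}$$
is a probability measure on $R$. As $t\downarrow0$, its marginals converge to $K(u,\cdot)$ and $K(v,\cdot)$. Any limit point is the required coupling.

For the algorithm, consider each of the at most $|E|^2$ values $r$ of $d_0$. Start from $\{d_0\le r\}$ and repeatedly delete any pair that has no coupling carried by the current relation. Each test is a maximum-flow problem, and there are at most $|E|^2$ deletions. What remains is the greatest stable subset of $\{d_0\le r\}$. Then $\bar d(x,y)$ is the least $r$ for which this set contains $(x,y)$. ∎

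## 7. Examples and limits of the hypotheses

The strict inequality $\bar\delta<\bar d$ is illustrated in [1] by a five-state jump process. The first example shows that the two pseudometrics can differ topologically, even for a diffusion in the sense of [1].

**Example 1 (different topologies).** Take Brownian motion on $[0,1]$, absorbed at both endpoints, with $obs(x)=x$. For every $c$,
$$\bar\delta(x,y)=|x-y|,\qquad\bar d(x,y)=\mathbf 1_{x\ne y}.$$

For $x<y$, drive both copies by the same Brownian motion. Then $X_t\le Y_t$ and both are martingales, so $E|X_t-Y_t|=y-x$. Hence $\mathcal Fd_0=d_0$ and $\bar\delta=d_0$.

For $\bar d$ we use $\bar d=\mathcal F_\infty\bar d$. If $y>0$ and $t>0$, then $P_t(y)$ gives positive mass to $1$, while $P_t(0)$ is concentrated at $0$. So $\bar d(0,y)\ge c^t$ for all $t>0$, and $\bar d(0,y)=1$. If $0<x<y$ and $t>0$, the coupling above shows that $P_t(x)(\{0\})>P_t(y)(\{0\})$. Every coupling of these two measures therefore gives positive mass to $\{0\}\times(0,1]$. So $\bar d(x,y)\ge c^t$ for all $t>0$, and $\bar d(x,y)=1$.

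**Example 2 (the motivating example of [1, 4]).** Take Brownian motion on $\mathbb R$ with $obs=\mathbf 1_{\{0\}}$. This observable is upper semicontinuous, hence tame, so Theorem 1 applies.

If $|x|=|y|$, the coupling $Y=\pm X$ gives $\bar d(x,y)=0$. If $|x|<|y|$ and $t>0$, then under every coupling there is positive probability that $X$ visits $0$ by time $t$ and $Y$ does not. By Theorem 1(b),
$$\bar d(x,y)=\mathbf 1_{|x|\ne|y|}.$$
On the other hand $P_t(x)(\{0\})=0$ for $t>0$, so $\bar\delta=d_0$. Thus Theorem 2(c) does not extend to tame observables.

**Example 3 (the simple Markov property is not enough).** Let $\mathbb P^x$ be the law of Brownian motion from $x$ when $x\ne0$, and let $\mathbb P^0$ be concentrated on the constant path. This classical process is Markov and has continuous paths, but it is not strong Markov. Let $obs(x)=\min(|x|,1)$.

Started from $x\ne0$, the process a.s. avoids $0$ at all rational times. By induction, each state formula takes the same value at $x\ne0$ as it does for ordinary Brownian motion. Theorem 1 for Brownian motion, with the translation coupling, then gives $\ell(x,y)\le|x-y|$ for $x,y\ne0$.

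Now let $m\ge d_0$ be any fixpoint of $\mathcal G$. Suppose that every coupling of $\mathbb P^x$ and $\mathbb P^y$ gives probability at least $p>0$ to a Borel event on which $U(m)\ge a$. Then
$$m(x,y)=\mathcal Gm(x,y)\ge m(x,y)+p\,(a-m(x,y))^+,$$
so $m(x,y)\ge a$.

We apply this twice, with $a=c^t$ and $t\downarrow0$. The event $\{Y_t\ge1\}$ gives $m(0,y)=1$ for $y>0$. The event that $X$ visits $0$ by time $t$ and $Y$ does not then gives $m(x,y)=1$ for $0<x<y$. Hence $\ell$ is not a fixpoint of $\mathcal G$, and Theorem 1(a) fails.

**Example 4 (some hypothesis on the observable is needed).** On $E=[0,1]\times\mathbb R$, take the deterministic motion $(a,s)\mapsto(a,s+t)$. Let $obs=\mathbf 1_B$, where $B\subset(0,1]\times[1,2]$ is a Borel set whose projection to the first coordinate is not Borel.

For a deterministic motion $d_2=d_1$, so $\bar d=d_1$. The set $\{a:\bar d((a,0),(0,0))>0\}$ is exactly the projection of $B$. Thus $\bar d$ is not Borel, and it is not the distance of any countable logic whose formulas are Borel functions.
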